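\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\vol{{\rm Vol}}

\begin{document}
\title{A short proof of an averaged Godbersen inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Throughout, $K\subset\RR^n$ is a convex body, meaning that it is compact, convex and has interior points. By Minkowski's theorem \cite[\S 5.1]{Schneider}, for all $s,t\ge 0$,
\begin{equation}\label{eq:mink}
\vol(sK-tK)=\sum_{j=0}^n\binom nj s^jt^{n-j}\,V(K[j],-K[n-j]),
\end{equation}
where $V(K[j],-K[n-j])$ is the mixed volume of $j$ copies of $K$ and $n-j$ copies of $-K$. The reader may take \eqref{eq:mink} as the definition of these numbers, since the proof of Theorem \ref{thm:main} uses nothing else about them.

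Godbersen \cite{Godbersen} conjectured in 1938 that
\begin{equation}\label{eq:god}
V(K[j],-K[n-j])\le\binom nj\vol(K),
\end{equation}
which is an equality for simplices. Artstein-Avidan, Einhorn, Florentin and Ostrover \cite{AEFO} bounded each term of the sum below by $\vol(K)$. Artstein-Avidan \cite[Theorem 2]{A} then obtained the same bound for the whole sum.

\begin{theorem}[Artstein-Avidan]\label{thm:main}
Let $K\subset\RR^n$ be a convex body and let $0\le\lambda\le1$. Then
\[
\sum_{j=0}^n\lambda^j(1-\lambda)^{n-j}\,V(K[j],-K[n-j])\le\vol(K).
\]
\end{theorem}

We know of two earlier proofs. The original one, which also appears in \cite{AP}, builds convex bodies in $\RR^{n+1}$ and $\RR^{2n+1}$ and applies to them the Rogers--Shephard inequality for sections and projections \cite{RS58}. The second combines the binomial theorem with \eqref{eq:god}, which Kotrbat\'y and Mouamine \cite{KM} proved in 2026 (see \cite{ACO} for extensions). Their short argument takes place in $\RR^{2n}$. It rests on the monotonicity and multilinearity of mixed volumes and on their projection formula \cite[Theorem 5.3.1]{Schneider}.

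In this note we prove Theorem \ref{thm:main}, though not the stronger inequality \eqref{eq:god}, using only Fubini's theorem and the identity $sK+rK=(s+r)K$. No geometric inequality is quoted, beyond the fact that a larger set has larger volume. The idea is that if two homothets of $K$ meet, and we increase both ratios by $r$, then their intersection contains a translate of $rK$. With a suitable exponential weight on the ratios, this increase costs exactly a factor $e^{-r}$.

For $0<\lambda<1$, give $[0,\infty)^2\times\RR^n$ the measure
\[
d\nu=w(s,t)\,ds\,dt\,dx,\qquad
w(s,t)=\lambda^{n+1}(1-\lambda)^{n+1}e^{-(1-\lambda)s-\lambda t},
\]
and consider on this space the function and the closed set
\[
g(s,t,x)=\vol\big(sK\cap(x+tK)\big),\qquad
D=\{(s,t,x):\ x\in sK-tK\}.
\]

\begin{lemma}\label{lem:shift}
If $\vol(K)=1$, then $\int g\,d\nu\ge n!\,\nu(D)$.
\end{lemma}

The theorem is what this inequality says once its two sides are evaluated.

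\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\lambda=0,1$ the sum equals $\vol(K)$. So let $0<\lambda<1$, and scale $K$ to have volume $1$. By Euler's integral,
\[
\int_0^\infty\!\!\int_0^\infty s^jt^k\,w(s,t)\,ds\,dt=j!\,k!\,\lambda^{n-k}(1-\lambda)^{n-j}.
\]
Integrating over $x$ first, we have $\int g\,dx=\vol(sK)\vol(tK)=s^nt^n$ by Fubini's theorem, while $\int 1_D\,dx$ is the polynomial \eqref{eq:mink}. Hence
\[
\int g\,d\nu=(n!)^2,\qquad
\nu(D)=n!\sum_{j=0}^n\lambda^j(1-\lambda)^{n-j}\,V(K[j],-K[n-j]),
\]
and by Lemma \ref{lem:shift} the sum is at most $1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shift}]
Let $r\ge0$. If $(s,t,x)\in D$, there is a point $y\in sK\cap(x+tK)$, and by convexity
\begin{equation}\label{eq:incl}
y+rK\subset (s+r)K\cap\big(x+(t+r)K\big).
\end{equation}
Thus $g\ge r^n$ on the translate $D_r=D+(r,r,0)$. Since $w(s+r,t+r)=e^{-r}w(s,t)$, this translate has measure $e^{-r}\nu(D)$. Therefore
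\[
\int g\,d\nu=\int_0^\infty nr^{n-1}\,\nu\{g\ge r^n\}\,dr
\ge\nu(D)\int_0^\infty nr^{n-1}e^{-r}\,dr=n!\,\nu(D).\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thm:main}. Several of its ingredients have earlier sources. Integrating the volume of $K\cap(x+K)$ over $x$ is the method of Rogers and Shephard \cite{RS57}; see also Chakerian \cite{Chakerian}. The closest work is that of Artstein-Avidan and Putterman \cite[Theorem 7]{AP}, who treat two unequal dilates of fixed sizes. They derive an equivalent form of the bound $g\ge r^n$ on $D_r$ from the Brunn--Minkowski inequality, integrate it with a local Steiner formula, and arrive at a different combination of mixed volumes. Exponential weights occur in the functional inequalities of Colesanti \cite{Colesanti} and of \cite{AEFO}. Finally, the points $(s,t,x,y)$ with $y\in sK\cap(x+tK)$ form, up to a linear map, the cone over the $(2n+1)$-dimensional body of \cite{RS58,A}, so the underlying geometry is the same as there. The step added here is to integrate over both ratios against $w$. The measure of $D_r$ can then be read off from that of $D$, and this replaces the inequality for sections and projections.

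The equality case is not part of the statement in \cite{A}. It was settled in \cite[Theorem 4]{AP}, and it can also be seen from the proof above. As in \cite{AP}, we use for this two facts from \cite{RS57}. First, simplices give equality in \eqref{eq:god}. Second, if every intersection $K\cap(x+K)$ with interior points is a positive homothet of $K$, then $K$ is a simplex.

\begin{prop}
For $0<\lambda<1$, equality holds in Theorem \ref{thm:main} exactly when $K$ is a simplex.
\end{prop}

\begin{proof}
Simplices give equality by the first fact and the binomial theorem. Suppose that $K$ has volume $1$ and is not a simplex. By the second fact, some intersection $I=K\cap(x_0+K)$ has volume $\rho^n$ with $\rho>0$ and is not a translate of $\rho K$. Then $I$ contains no translate of $\rho K$, because nested convex bodies of equal volume coincide. By \eqref{eq:incl}, the point $p_0=(1,1,x_0)$ does not lie in $D_\rho$. As $D$ is closed, $p_0\notin D_{r_0}$ for some $0<r_0<\rho$.

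The function $g$ is continuous at $p_0$ by dominated convergence, the boundary of $K$ being a null set. So for all $(r,p)$ near $(r_0,p_0)$ we have both $g(p)>r^n$ and $p\notin D_r$. Hence $\nu\{g\ge r^n\}>\nu(D_r)$ for all $r$ near $r_0$, and the inequality in Lemma \ref{lem:shift} is strict.
\end{proof}

\begin{remark}
The same proof applies to two convex bodies $K,L$ with a common point. Take $g(s,t,x)=\vol(sK\cap(x+tL))$ and $D=\{(s,t,x):x\in sK-tL\}$, and add $r(K\cap L)$ instead of $rK$ in \eqref{eq:incl}. Then $g\ge r^n\vol(K\cap L)$ on $D_r$, and $\int g\,d\nu=(n!)^2\vol(K)\vol(L)$, so that
\[
\vol(K\cap L)\sum_{j=0}^n\lambda^j(1-\lambda)^{n-j}\,V(K[j],-L[n-j])\le\vol(K)\vol(L).
\]
Up to rescaling the two bodies, this is the two-body estimate obtained in the proof of \cite[Lemma 3]{A}.
\end{remark}

\end{document}
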